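# Hard-Core Bits for One-Way Puzzles

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-way puzzles, introduced by Khurana and Tomer, play the role of one-way functions for parties who compute quantumly but exchange only classical strings. They are implied by QEFID pairs, i.e., by quantumly samplable classical distributions that are statistically far apart but computationally indistinguishable.

The converse has been known only in a non-uniform form: for every security parameter, the construction must be told the entropy of the puzzle.

We give two constructions that need no such advice. It follows that one-way puzzles and QEFID pairs are equivalent, and that QEFID pairs have a robust combiner and a universal construction.

The first scheme runs the sampler once, measures only the puzzle, and reads one relative phase off the state that is left behind. The two resulting distributions have statistical distance at least $1/6$. A distinguisher with advantage $\epsilon$ yields a solver that succeeds with probability about $\epsilon^2$.

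The second scheme measures the leftover state in a random Clifford basis, and makes the whole outcome pseudorandom rather than a single bit. It shows that a classical shadow of any state that is hard to synthesize is pseudorandom.

Both schemes use the sampler coherently. We also show that a black-box construction that only draws classical samples cannot succeed.

## I. Introduction

Consider a quantum computer that outputs a classical string $s$, the *puzzle*, together with a classical *key* $k$ that solves it. We speak of a *one-way puzzle* if no efficient adversary who sees $s$ can find a valid key [1]. If the computer were classical, the map from its coins to $s$ would be a one-way function. A quantum computer has no coins, and one-way puzzles may exist even if one-way functions do not.

A one-way puzzle is a hard search problem, whereas most of cryptography needs a hard decision problem. Classically the two come together. One-way functions imply pseudorandom generators [2], which exist exactly when two samplable distributions can be statistically far apart and yet indistinguishable [3]. If the sampler is allowed to be quantum, such a pair is called a *QEFID pair* [4], [5]. QEFID pairs imply one-way puzzles [4]. This paper is about the converse.

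The question matters because one-way puzzles have been proposed as the central primitive of quantum cryptography with classical communication [4]. Encryption, signatures and commitments in this model all imply them, but few primitives with classical outputs are known to follow from them. Relative to oracles, even efficiently verifiable puzzles give neither one-way functions nor commitments with classical messages [6].

Two constructions come close. Khurana and Tomer [1] adapted the approach of [2]. Chung, Goldin and Gray [4] adapted the more efficient approach of [7], [8]. Each obtains a QEFID pair from polynomially many samples and $O(\log\lambda)$ bits of advice, where $\lambda$ is the security parameter. The advice is an entropy that we do not know how to compute.

If quantum outputs are allowed, the advice can be removed [1], [9]. Batra [10] recently removed similar advice from a construction of single-copy pseudorandom states, which again have quantum outputs. For classical outputs the problem has, to our knowledge, remained open.

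We settle it: every one-way puzzle gives a uniform QEFID pair. The idea is to leave the key unmeasured. Once the puzzle has been measured, the remaining qubits of the sampler are in a *pure* state, whatever the entropy of the key may be. A pure state has relative phases, and we show that they are hard to predict.

Several ingredients come from earlier work.

- Khurana and Tomer [11] introduced puzzles whose secret is a state and proved them equivalent to one-way puzzles. Their proof also recovers relative phases by interfering two basis states, but it needs accurate estimates and ends with a search problem. We need only a weak correlation and end with a decision problem.
- Synthesizing a state by putting signs on a uniform superposition, in a random basis, is due to Irani, Natarajan, Nirkhe, Rao and Yuen [12].
- Running a predictor forward and backward to obtain such signs is the method of Adcock and Cleve [13] for the Goldreich–Levin theorem [14].
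- Qian, Raizes and Zhandry [15] built commitments with quantum messages directly from hard state synthesis.

We now fix the definitions. A one-way puzzle consists of a uniform quantum polynomial-time sampler of pairs $(s,k)$ and a predicate that says which keys are *valid* for $s$. As in [4], the predicate is arbitrary. The sampled key is invalid with negligible probability $\eta$. Given $s$, every efficient adversary finds a valid key with only negligible probability.

A QEFID pair is a uniform quantum polynomial-time algorithm that on input $(1^\lambda,c)$, $c\in\{0,1\}$, outputs a classical string with law $D_c$. We require that $D_0$ and $D_1$ have statistical distance $1-\mathrm{negl}(\lambda)$, and that the *advantage*
$$\epsilon=\Pr[\mathcal A(D_0)=1]-\Pr[\mathcal A(D_1)=1]$$
of every efficient adversary $\mathcal A$ is negligible in absolute value. Adversaries are quantum. They may be uniform or have classical or quantum advice, and our proofs apply to each of these classes.

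A constant statistical distance is enough, by the following standard fact.

**Lemma 1 (Repetition).** *Let $D_0$ and $D_1$ have statistical distance at least $\delta$. Then there is a set of $t$-tuples that has probability at least $1-e^{-t\delta^2/2}$ under $D_0^t$ and at most $e^{-t\delta^2/2}$ under $D_1^t$. If both laws are efficiently samplable, a distinguisher for the $t$-fold products with advantage $\epsilon$ gives one for a single sample with advantage $\epsilon/t$.*

*Proof.* Take an event whose two probabilities differ by at least $\delta$, count its occurrences, and apply Hoeffding's inequality. The second claim is the hybrid argument with a random position. ∎

Throughout, $m\ge2$ is a number of qubits and $N=2^m$. The amplitudes of a unit vector $\phi\in\mathbb C^N$ are written $\phi_x$, $x\in\{0,1\}^m$.

## II. Base Scheme with Classical Samples

The natural first attempt is to publish $s$ together with a hash of $k$, and to compare the hash with a random string. If the hash is much shorter than the entropy of $k$ given $s$, it really is random and there is no statistical gap. If it is much longer, it may reveal the key. Only a narrow window of lengths works, and its position is unknown.

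The constructions of [7], [8] stagger many samples so that only the total entropy of $(s,k)$ matters. For a one-way function this total is the input length. For a quantum sampler it is unknown, and it becomes the advice in [4].

No other way of processing classical samples avoids this problem. To see why, fix $n$. For each $s\in\{0,1\}^n$, independently choose a random set $Y_s\subseteq\{0,1\}^{2n}$ of size $2^n$ and a random element $g(s)\in Y_s$. Define two puzzles, both with uniform $s$.

- In the *wide* puzzle the key is uniform in $Y_s$, and all elements of $Y_s$ are valid.
- In the *narrow* puzzle the key is $g(s)$, and no other key is valid.

**Lemma 2 (Classical Samples Do Not Suffice).** *Let $E$ be any procedure that maps a bit $c$ and $q$ classical samples to a string. Let $\delta(Y)$ be the statistical distance between its outputs for $c=0$ and $c=1$ on the wide puzzle.*

1. *An unbounded solver with $t$ samples solves a fresh wide puzzle with probability at most $(t+1)2^{-n}$, on average over $Y$.*
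2. *The same bound holds for the narrow puzzle, on average over $g$, even if the solver knows $Y$.*
3. *There is a test that depends only on $Y$ and whose advantage against $E$ on the narrow puzzle is at least $\delta(Y)-q^22^{-n}$, on average over $g$.*

*Proof.* The fresh $s$ occurs among the samples with probability at most $t2^{-n}$. If it does not occur, then $Y_s$ is independent of the solver's view in the first case, and $g(s)$ is uniform in $Y_s$ in the second. Either way a guess is valid with probability at most $2^{-n}$.

For the third claim take the best test for the wide puzzle. With $g$ random, $q$ narrow samples and $q$ wide samples can be coupled so that they agree whenever the $q$ puzzles are distinct. Hence each of the two acceptance probabilities changes by at most $q^22^{-n}/2$. ∎

*Discussion:* The wide puzzle is one-way, so a correct construction must make $\delta(Y)$ large. But then it is broken on the narrow puzzle, by a test that is of no help in solving that puzzle. This rules out black-box proofs that treat the sampler, at a single security parameter, as a source of classical samples.

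## III. Puzzles as States

By deferring its measurements, we can write the sampler as a unitary circuit that prepares
$$\sum_s\sqrt{p(s)}\,|s\rangle|\gamma_s\rangle .$$
Here $\gamma_s$ is a unit vector on $m$ qubits, consisting of the key register and all work qubits. If we measure only the first register, we obtain $s$ and hold one copy of $\gamma_s$.

More generally, consider a random pair $(s,\gamma)$ of a string and a pure state. A *synthesizer* receives $s$ and outputs a state $\rho$. Its *fidelity* is $F=\mathbb E\langle\gamma|\rho|\gamma\rangle$. The pair is a *state puzzle* [11] if it is efficiently preparable, $s$ determines $\gamma$, and every efficient synthesizer has negligible fidelity.

The next lemma shows that $(s,\gamma_s)$ is a state puzzle. This implication appears in [11], and we need it in quantitative form.

**Lemma 3 (Keys from States).** *Measuring the key register of the output of a synthesizer with fidelity $F$ gives a valid key with probability $P$, where $\sqrt P\ge\sqrt F-\sqrt\eta$.*

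*Proof.* Let $\Pi_s$ project onto the keys that are valid for $s$, and let $\Psi_s$ purify the output. Splitting $\gamma_s$ into $\Pi_s\gamma_s$ and $(I-\Pi_s)\gamma_s$ gives
$$\big\|(\langle\gamma_s|\otimes I)\Psi_s\big\|\le\|(\Pi_s\otimes I)\Psi_s\|+\|(I-\Pi_s)\gamma_s\|.$$
The mean squares of the three terms are $F$, $P$ and $\eta$. Apply Minkowski's inequality. ∎

It is therefore enough to turn a distinguisher into a synthesizer. Write the distinguisher as a unitary $V_w$, controlled by its classical input $w$, followed by the measurement of one qubit. It acts on a workspace in a state $\alpha$, which includes any advice. Let $R$ be $+1$ on acceptance and $-1$ on rejection, and put
$$O_w=V_w^\dagger RV_w,\qquad o(w)=\langle\alpha|O_w|\alpha\rangle=2\Pr[w\text{ is accepted}]-1 .$$
We add a dummy input $\bot$ for which $O_\bot$ flips a spare ancilla, so that $o(\bot)=0$.

**Lemma 4 (States from Predictions).** *Let $x\mapsto w(x)$ be efficiently computable on $\{0,1\}^m$. Running the distinguisher once forward and once backward, we can prepare a state $\rho$ such that for every unit vector $\phi$,*
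$$\langle\phi|\rho|\phi\rangle\ge\frac1N\Big|\sum_xo(w(x))\,\phi_x\Big|^2 .$$

*Proof.* Start from the uniform superposition over $x$. Compute $w(x)$, apply $O_{w(x)}$, and uncompute $w(x)$. This gives $N^{-1/2}\sum_x|x\rangle\otimes O_{w(x)}|\alpha\rangle$. Its inner product with $\phi\otimes\alpha$ is $N^{-1/2}\sum_xo(w(x))\overline{\phi_x}$, and $o$ is real. Discard the workspace. ∎

Only one copy of the advice is used.

## IV. Scheme I

The plan is to pick two positions $z,z'$ and to measure whether the amplitudes of the state at these positions point in the same or in opposite directions.

This measurement is informative only if the two amplitudes have comparable size, so we first spread the state out. Let $r:\{0,1\}^m\to\{0,1\}$ be the trace of a uniformly random polynomial of degree at most three over $\mathrm{GF}(2^m)$. It is described by $4m$ bits, and its values are uniform and four-wise independent. Put
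$$U_r=H^{\otimes m}\,\mathrm{diag}\big((-1)^{r(x)}\big),\qquad\phi=U_r\gamma_s ,$$
where $H$ is the Hadamard gate.

Next choose $a\in\{0,1\}^m$ uniformly and prepare a control qubit in the state $|+\rangle$. Controlled on this qubit, add $a$ to the register that holds $\phi$. Apply $H$ to the control. The state is now
$$\sum_{b,z}\frac{\phi_z+(-1)^b\phi_{z\oplus a}}2\,|b\rangle|z\rangle .$$
Measure it and set $z'=z\oplus a$. The triple $(z,z',b)$ has the law
$$P_\phi(z,z',b)=\frac{|\phi_z+(-1)^b\phi_{z'}|^2}{4N},$$
and so
$$P_\phi(z,z',b)-P_\phi(z,z',b\oplus1)=\frac{(-1)^b}N\,\mathrm{Re}\big(\overline{\phi_z}\phi_{z'}\big).\tag{1}$$
On input $c$, the scheme outputs $(s,r,z,z',b\oplus c)$.

For example, suppose that each puzzle has one key and that there are no work qubits. Then $\phi_z=\pm(-1)^{k\cdot z}/\sqrt N$ and $b=k\cdot(z\oplus z')$, which is the Goldreich–Levin bit. In general $b$ is not a function of any key.

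Why should $b$ be hard to predict? Fix $z$ and let $z'$ vary. A predictor then guesses the sign of every amplitude relative to the single amplitude $\phi_z$. Placing these guesses on a uniform superposition produces a state that is correlated with $\phi$. The following theorem makes this precise.

**Theorem 5 (Hard-Core Bit).** *Apply Scheme I to a one-way puzzle or to a state puzzle, and let $D_0,D_1$ be its output laws.*

- *The scheme uses no advice, runs the sampler once, and outputs $|s|+6m+1$ bits.*
- *The statistical distance between $D_0$ and $D_1$ is at least $1/6$.*
- *A distinguisher with advantage $\epsilon$ gives a synthesizer with fidelity at least $\epsilon^2$, which runs the distinguisher once forward and once backward.*
- *For a one-way puzzle and $|\epsilon|\ge\sqrt\eta$, this gives a solver with success probability at least $(|\epsilon|-\sqrt\eta)^2$.*

*Proof.* The first claim holds by construction, and the last follows from the third by Lemma 3. We prove the other two.

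*[Statistical distance.]* The pair $(s,r)$ has the same law under $D_0$ and $D_1$, and it determines $\phi$. By (1), the distance equals
$$\mathbb E_{s,r}\ \frac1N\sum_{z,z'}\big|\mathrm{Re}(\overline{\phi_z}\phi_{z'})\big| .$$
Write $\phi_z=|\phi_z|e^{i\theta_z}$. Since $|\cos\theta|\ge\cos^2\theta=(1+\cos2\theta)/2$,
$$\sum_{z,z'}\big|\mathrm{Re}(\overline{\phi_z}\phi_{z'})\big|\ \ge\ \frac12\Big(\sum_z|\phi_z|\Big)^2+\frac12\Big|\sum_z|\phi_z|e^{2i\theta_z}\Big|^2\ \ge\ \frac12\|\phi\|_1^2 .$$

Now fix $s$ and $z$, write $\gamma=\gamma_s$, and let
$$W=\sqrt N\phi_z=\sum_x(-1)^{r(x)+x\cdot z}\gamma_x .$$
Four-wise independence gives $\mathbb E_r|W|^2=1$ and
$$\mathbb E_r|W|^4=2+\Big|\sum_x\gamma_x^2\Big|^2-2\sum_x|\gamma_x|^4\le3 .$$
By Hölder's inequality, $\mathbb E|W|^2\le(\mathbb E|W|)^{2/3}(\mathbb E|W|^4)^{1/3}$, so $\mathbb E|W|\ge1/\sqrt3$. Summing over $z$ gives $\mathbb E_r\|\phi\|_1\ge\sqrt{N/3}$, and hence $\mathbb E_r\|\phi\|_1^2\ge N/3$. The distance is therefore at least $\frac1N\cdot\frac12\cdot\frac N3=\frac16$.

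*[Synthesis.]* By (1) and the definition of $o$,
$$\epsilon=\frac12\,\mathbb E_{s,r}\sum_{z,z',b}o(s,r,z,z',b)\,\frac{(-1)^b}N\,\mathrm{Re}(\overline{\phi_z}\phi_{z'}).$$
Let $z$ and $b$ now be uniform and independent of $(s,r)$, and put
$$A=\frac1{\sqrt N}\sum_xo(s,r,z,x,b)\,\phi_x .$$
The last identity becomes
$$\epsilon=\mathbb E\big[(-1)^b\,\mathrm{Re}\big(\sqrt N\,\overline{\phi_z}\,A\big)\big].$$
Since $z$ is uniform, $\mathbb E[N|\phi_z|^2]=1$. The Cauchy–Schwarz inequality gives $\mathbb E|A|^2\ge\epsilon^2$.

On input $s$, the synthesizer chooses $r,z,b$ uniformly. It applies Lemma 4 with $w(x)=(s,r,z,x,b)$ and then applies $U_r^{-1}$. Its fidelity is at least $\mathbb E|A|^2\ge\epsilon^2$. ∎

*Discussion:* By Lemma 1, any $t=\omega(\log\lambda)$ independent runs give a QEFID pair. The entropy of the key enters neither the construction nor its analysis.

The theorem also applies to any quantum-secure one-way function $f$. In that case $\gamma_s$ is the uniform superposition over $f^{-1}(s)$, and one run costs a single evaluation of $f$ in superposition. For comparison, the classical generators of [7], [8] evaluate an $n$-bit function about $n^3$ times.

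### A. Consequences

In the next statement, a QEFID pair *with advice* is required to be secure against adversaries who also know the advice.

**Corollary 6 (Equivalence).** *If one of the following exists, then all of them do:*

1. *a one-way puzzle;*
2. *a state puzzle;*
3. *a QEFID pair;*
4. *a QEFID pair with $O(\log\lambda)$ bits of advice;*
5. *a one-way puzzle with exactly one valid key per puzzle, in which the key is indistinguishable from a uniform string given the puzzle.*

*Moreover, QEFID pairs have a robust combiner: from a list of candidate samplers, at least one of which is a QEFID pair, we can build a QEFID pair.*

*Proof.* Lemma 3 gives $1\Rightarrow2$. Theorem 5 and Lemma 1 give $2\Rightarrow3$. The implications $3\Rightarrow4$ and $5\Rightarrow1$ are immediate.

The implication $4\Rightarrow1$ is due to [4]. We give a short proof that also covers the remaining claims. Suppose that we have $J=\mathrm{poly}(\lambda)$ candidate samplers with a common polynomial time bound, and that candidate $j^*$ is a QEFID pair.

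The key consists of uniform bits $c_{j,i}$, for $j\le J$ and $i\le\lambda$. The puzzle contains, for each $(j,i)$, a sample of candidate $j$ on input $c_{j,i}$. A key is valid if, for every $i$, its bit $(j^*,i)$ is the maximum-likelihood guess for the corresponding sample. This guess is wrong with negligible probability, so the sampled key is valid except with negligible probability.

For the same reason, a successful solver outputs the true bits $(c_{j^*,i})_{i\le\lambda}$, except with negligible probability. This event can be checked efficiently given the key. Now replace the samples of candidate $j^*$, one at a time, by samples made from independent bits. Each replacement changes the probability of the event negligibly. At the end the probability is $2^{-\lambda}$. Hence the puzzle is one-way.

Taking one candidate for each value of the advice proves $4\Rightarrow1$. For $J=1$ the valid key is unique, and the same replacements show that the key is pseudorandom given the puzzle. This proves $3\Rightarrow5$.

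Finally, only the validity predicate depends on $j^*$, and Scheme I never uses that predicate. Applying Scheme I and Lemma 1 to this puzzle gives the combiner. ∎

*Discussion:* It is shown in [4] that one fixed puzzle is one-way as soon as any puzzle is. Applying Scheme I and Lemma 1 to it gives a universal QEFID pair.

## V. Scheme II

Scheme I hides one bit and makes no claim about $z$ and $z'$. We now show that a more symmetric measurement makes the entire outcome pseudorandom.

### A. Measuring in a Random Clifford Basis

Given $(s,\gamma)$, choose a uniformly random $m$-qubit Clifford unitary $C$ and measure $C\gamma$ in the computational basis. Call the outcome $u$. The pair $(C,u)$ is a *classical shadow* of $\gamma$ [16]. For $c=0$ the scheme outputs $(s,C,u)$. For $c=1$ it replaces $u$ by a uniform string.

Clifford unitaries are taken modulo global phase and are described by their action on the Pauli generators. This description is unique, and the description of a product can be computed efficiently. Uniform Clifford unitaries can be sampled efficiently up to an exponentially small error [17], and so can uniform invertible affine maps. We ignore these errors, since they change all bounds negligibly.

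We use the fact that the Clifford group is a 3-design [18], [19]. In particular, for every unit vector $\gamma$ and every string $v$, the variable $X_v=N|\langle v|C|\gamma\rangle|^2$ satisfies
$$\mathbb EX_v=1,\qquad\mathbb EX_v^2=\frac{2N}{N+1},\qquad\mathbb EX_v^3=\frac{6N^2}{(N+1)(N+2)} .\tag{2}$$

At first sight a distinguisher for this scheme predicts only the *sizes* of amplitudes, which would not be enough for synthesis. However, any two vectors of one Clifford basis are, up to normalization, the sum and the difference of two vectors of another Clifford basis. Comparing two sizes in the first basis therefore reveals a relative phase in the second. The reduction fixes the second basis and varies the first.

**Theorem 7 (Shadows of Hard States Are Pseudorandom).** *Let $(s,\gamma)$ be any random pair of a string and a pure state. We do not assume that $s$ determines $\gamma$.*

- *For every fixed $\gamma$, the laws of $(C,u)$ for $c=0$ and $c=1$ have statistical distance at least $1/5$.*
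- *A distinguisher with advantage $\epsilon$ gives a synthesizer with fidelity at least $\epsilon^2$, which runs the distinguisher once forward and once backward.*

*Proof.* *[Statistical distance.]* The distance equals $\mathbb E\max\{1-X_v,0\}$, where $v$ is uniform. For $x\ge0$,
$$\max\{1-x,0\}\ \ge\ (1-x)\Big(1-\frac x4\Big)^2=1-\frac32x+\frac9{16}x^2-\frac1{16}x^3 .$$
By (2), the expectation of the right side is
$$\frac14-\frac3{2(N+1)(N+2)},$$
which is at least $1/5$ because $N\ge4$.

*[Synthesis.]* Let $C$ and $u$ be uniform and independent of each other and of $(s,\gamma)$. Then
$$2\epsilon=\mathbb E\big[o(s,C,u)(X_u-1)\big].$$
Let $u'$ be uniform among the strings different from $u$. Since $\sum_vX_v=N$, the conditional mean of $X_{u'}$ given everything else is $(N-X_u)/(N-1)$. Hence
$$\mathbb E\big[o(s,C,u)(X_u-X_{u'})\big]=\frac{2\epsilon N}{N-1}.\tag{3}$$

Let $e=10\cdots0$. For each $x\ne0$, compute by a fixed rule an invertible binary matrix $M_x$ with $M_xx=e$. Let $K_x$ be the Clifford unitary that maps $|v\rangle$ to $|M_xv\rangle$ and then applies $H$ to the first qubit. Thus
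$$K_x\frac{|0\rangle+|x\rangle}{\sqrt2}=|0\rangle,\qquad K_x\frac{|0\rangle-|x\rangle}{\sqrt2}=|e\rangle .$$

Choose a uniform Clifford unitary $B$ and a uniform invertible affine map $\pi$ of $\mathbb F_2^m$. Let $L_\pi|v\rangle=|\pi(v)\rangle$, and put
$$C_x=L_\pi K_xB,\qquad u=\pi(0),\qquad u'=\pi(e),\qquad\phi=B\gamma .$$
Fix $x\neq0$. For every $\pi$ the unitary $C_x$ is uniform, and $(u,u')$ is a uniform pair of distinct strings. So $(s,\gamma,C_x,u,u')$ has exactly the law used in (3). Moreover,
$$\langle u|C_x|\gamma\rangle=\frac{\phi_0+\phi_x}{\sqrt2},\qquad\langle u'|C_x|\gamma\rangle=\frac{\phi_0-\phi_x}{\sqrt2},$$
so that $X_u-X_{u'}=2N\,\mathrm{Re}(\overline{\phi_0}\phi_x)$. Equation (3) becomes
$$\mathbb E\big[o(s,C_x,u)\,\mathrm{Re}(\overline{\phi_0}\phi_x)\big]=\frac\epsilon{N-1}.$$

Set $w(x)=(s,C_x,u)$ for $x\ne0$ and $w(0)=\bot$. Summing over the $N-1$ nonzero $x$ gives
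$$\epsilon=\mathbb E\,\mathrm{Re}\big(\sqrt N\,\overline{\phi_0}\,A\big),\qquad A=\frac1{\sqrt N}\sum_xo(w(x))\,\phi_x .$$
By (2) we have $\mathbb E[N|\phi_0|^2]=1$, and the Cauchy–Schwarz inequality gives $\mathbb E|A|^2\ge\epsilon^2$.

The synthesizer chooses $B$ and $\pi$, applies Lemma 4 with this $w$, and then applies $B^{-1}$. Its fidelity is at least $\mathbb E|A|^2\ge\epsilon^2$. ∎

*Discussion:* Together with Lemmas 1 and 3, this gives a second proof that one-way puzzles imply QEFID pairs. The output is longer, since $C$ takes $O(m^2)$ bits.

### B. Pseudorandom Strings

Call a sampler *pseudorandom* if it forms a QEFID pair together with the uniform distribution. Theorem 7 gives such samplers, without advice, in two cases.

For this purpose we write $C$ as a bit string. The Clifford group has an enumeration that can be computed and inverted efficiently [17]. We output a random integer of $O(m^2+\lambda)$ bits that is congruent to the index of $C$ modulo the order of the group. This string determines $C$ and is exponentially close to uniform.

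**Corollary 8 (Pseudorandom Samplers).** *A pseudorandom sampler exists under either of the following assumptions.*

1. *There is a one-way puzzle or a state puzzle in which $s$ is uniform.*
2. *There is an efficiently preparable family of pure states $\gamma_\kappa$, $\kappa\in\{0,1\}^n$, such that for uniform $\kappa$ every efficient synthesizer that is given polynomially many classical shadows of $\gamma_\kappa$ has negligible fidelity.*

*Proof.* In the first case the output of Scheme II for $c=1$ is uniform, up to the encoding error. Apply Theorem 7 and Lemma 1, and also Lemma 3 in the case of a one-way puzzle.

In the second case choose $\kappa$ and output $t=50(n+\lambda)$ independent shadows of $\gamma_\kappa$. By Theorem 7 and Lemma 1, for each $\kappa$ there is a set of outputs that has probability at least $1-e^{-t/50}$ given $\kappa$, and at most $e^{-t/50}$ if all outcomes are uniform. The union of these sets shows that the statistical distance is at least $1-(2^n+1)e^{-t/50}$, which is $1-\mathrm{negl}(\lambda)$.

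For indistinguishability, consider the hybrids in which the first $i$ outcomes are real and the others are uniform. An advantage $\epsilon$ gives an advantage $\epsilon/t$ between hybrids $i$ and $i-1$, for a uniform $i\le t$. This is the setting of Theorem 7, with $s$ consisting of $i$ and the first $i-1$ shadows. We obtain a synthesizer with fidelity at least $(\epsilon/t)^2$, so $\epsilon$ is negligible. ∎

## VI. Discussion and Open Questions

Both schemes publish the puzzle $s$, whose distribution may be far from uniform. For this reason we obtain a QEFID pair from every puzzle, but a pseudorandom sampler only in the cases of Corollary 8. With advice, every puzzle gives a pseudorandom sampler [4]. We do not know whether the advice can be removed from this stronger statement. Hashing $s$ brings back the difficulty of Section II, because the right hash length depends on the entropy of $s$.

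Our reductions run the distinguisher in superposition, so they need the puzzle to be hard for quantum adversaries. It is open whether a puzzle that is hard only for classical adversaries gives a uniform pair that is indistinguishable for classical adversaries.

Finally, a single run of either scheme guarantees only a constant statistical distance, and we use $\omega(\log\lambda)$ runs to bring it close to one. For a puzzle with a unique key and no work qubits, one run of Scheme I already gives distance one. We do not know whether some other measurement achieves distance $1-\mathrm{negl}(\lambda)$ with a single run for every puzzle.
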